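\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\As}{\mathscr{A}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\JWK}{{}^JW^K}
\newcommand{\Str}[1]{{}^{#1}\!\As_{\mb}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\td}{td}
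\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title{Bruhat strata for polarizations of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ } We extend the Bruhat stratification to PEL moduli spaces whose polarization has arbitrary degree at the totally split primes above $p$. We prove that non-emptiness, the dimension formula and the closure relations remain the same as for good reduction. In particular, in the moduli space of abelian varieties with a polarization of any given degree, the locus of $a$-number $a$ is a local complete intersection of pure codimension $a(a+1)/2$. For $p$-power degree we list the irreducible components of these loci whenever they have positive dimension. We also show that the splitting hypothesis cannot be removed.

\section*{Introduction}

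\subsection*{Background}

Let $k$ be an algebraic closure of $\mathbb{F}_p$, and let $\Ac_{g,d}$ be the moduli stack over $k$ of $g$-dimensional abelian varieties with a polarization of degree $d^2$. Write $T_a\subseteq\Ac_{g,d}$ for the locus where the $a$-number equals $a$. For $d=1$ this locus is smooth of codimension $\binom{a+1}{2}$, and it is irreducible if $a<g$ (van der Geer \cite{vdG}).

Wedhorn \cite{We} generalized these loci to the geometric special fiber $\As_0$ of a PEL Shimura variety with good reduction. His Bruhat strata record the relative position $x\in\JWK$ of the Hodge filtration and the conjugate filtration. He proved that they are non-empty and smooth of dimension $\ell(x^{J,K})$, and that their closures are governed by the Bruhat order. Through the smoothness of the morphism to the stack of $G$-zips, this theory has been extended to good reductions of Hodge type and of abelian type (\cite{Zh}, \cite{WY}, \cite{SZ}). For bad reduction there are related stratifications at parahoric level \cite{SYZ} and on ramified Hilbert modular varieties \cite{AG}.

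None of these results covers $\Ac_{g,d}$ for general $d$. This stack is usually reducible and non-reduced, and the pairing on the de Rham homology is degenerate. The basic result here is the theorem of Norman and Oort \cite{NO}: for every $d$, the locus of $p$-rank at most $f$ has pure codimension $g-f$, and its generic points have $a$-number at most $1$. This settles the cases $a\le 1$. Independence of $d$ is not a general phenomenon. The dimensions of the Newton strata, for instance, do depend on the polarization \cite{O4}.

\subsection*{Main results}

Fix a PEL datum as in \cite{We}. Let $Z$ be the center of its semisimple algebra and let $Z^+\subseteq Z$ be the subalgebra fixed by the involution. Call a prime $\pf\mid p$ of $Z^+$ \emph{totally split} if $Z_\Pf=\QQ_p$ for all primes $\Pf\mid\pf$ of $Z$. Let $\Sigma$ be the set of these primes. For $\mb\in\ZZ_{\ge0}^\Sigma$ we consider the moduli space $\As_\mb$ in which the polarization has degree prescribed by $\mb$ at $\Sigma$ and is principal at the other primes above $p$. In Section~\ref{DEF} we decompose it into Bruhat strata $\Str{x}$. For $\mb=0$ these are Wedhorn's geometric Bruhat strata. Our main result is the following (Corollary~\ref{MainCor}).

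\begin{introtheorem}\label{Thm1}
For every $\mb$ and every $x\in\JWK$, the Bruhat stratum $\Str{x}$ is non-empty of pure dimension $\ell(x^{J,K})$, and
\[
\overline{\Str{x}}=\bigcup_{y\le x}\Str{y}.
\]
A dense open subscheme of $\Str{x}$ is a local complete intersection. If $Z=Z^+$, this is true for the whole stratum.
\end{introtheorem}

In the Siegel case there is no restriction on the polarization, and we obtain more (Section~\ref{SIEGEL}).

\begin{introtheorem}\label{Thm2}
Let $p$, $g$, $d$ be arbitrary. For $0\le a\le g$, the stratum $T_a\subseteq\Ac_{g,d}$ is a non-empty local complete intersection of pure dimension $\binom{g+1}{2}-\binom{a+1}{2}$, with closure $\bigcup_{a'\ge a}T_{a'}$. Moreover:
\begin{enumerate}
\item[\upshape(1)] For $f\ge0$ and $1\le a\le g-f$, the locus of $a$-number $a$ and $p$-rank $f$ is non-empty of pure dimension $\binom g2+f-\binom a2$. Its closure is the locus of $a$-number $\ge a$ and $p$-rank $\le f$.
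\item[\upshape(2)] Let $d=p^m$ and $a<g$. The irreducible components of $T_a$ correspond bijectively to the pairs of partitions $(\alpha,\beta)$ with $2|\alpha|+|\beta|=2m$ such that $\alpha$ has at most $g-a$ parts, $\beta$ has at most $a$ parts, and every odd part of $\beta$ has even multiplicity.
\item[\upshape(3)] Let $d=p^m$, $g\ge2$ and $a<g$. Then $T_a$ is reduced if and only if $m\le1$.
\end{enumerate}
\end{introtheorem}

For $a=1$, assertion (1) is the theorem of Norman and Oort. For $a=0$, assertion (2) is the known list of components of $\Ac_{g,d}$ (see \cite{dJ}). Assertion (3) shows that the smoothness of the strata, which is the remaining part of Wedhorn's theorem, does not extend.

One would like to allow arbitrary degree at all primes above $p$. Our last result says that this is impossible (Section~\ref{NONSPLIT}).

\begin{introtheorem}\label{Thm3}
Let $Z$ be a totally real or CM field that is unramified at $p$. Consider the standard PEL data over $Z$ of signature $(g,g)$. The following assertions are equivalent.
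\begin{enumerate}
\item[\upshape(i)] For all $g$ and for polarizations of all degrees, every closed Bruhat stratum has dimension at most $\ell(x^{J,K})$, where $x$ is its index.
\item[\upshape(ii)] The prime $p$ splits completely in $Z$.
\end{enumerate}
\end{introtheorem}

Theorem~\ref{Thm1} follows from two estimates that turn out to agree. The lower bound refines Mumford's observation that a polarization imposes at most $\binom g2$ equations on a deformation (\cite{O1}, 2.3). The conjugate filtration stays isotropic when a deformation is extended to first order, and this makes $\binom a2$ of these equations redundant. A similar property of Chern classes is familiar from K3 surfaces \cite{Og}. The upper bound follows Oort's method of separating central leaves from isogenies \cite{O3}. Its main ingredient is that Dieudonn\'e lattices of $a$-number $a$ have codimension at least $\binom a2$ in their isogeny class.

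\subsection*{Contents of the paper}

Section~\ref{PEL} introduces the moduli spaces and collects the results that we quote. The strata are defined in Section~\ref{DEF}. In Section~\ref{PROP} we prove Theorem~\ref{Thm1}, assuming the estimate for lattices. Theorems~\ref{Thm2} and~\ref{Thm3} are proved in Sections~\ref{SIEGEL} and~\ref{NONSPLIT}. The estimate for lattices is proved in Section~\ref{LATTICE}.

\section{Moduli spaces of PEL type with arbitrary polarization}\label{PEL}

Throughout, $\Omega$ denotes an algebraically closed extension of $k$. For a point or geometric point $z$ of a scheme locally of finite type over $k$, we write $\dim z$ for the dimension of its closure. This is the transcendence degree of its residue field. Dieudonn\'e theory is covariant. A \emph{Dieudonn\'e lattice} in an isocrystal is a lattice stable under $F$ and $V=pF^{-1}$. Homomorphisms of $p$-divisible groups do not change under extensions of algebraically closed fields.

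\subsection*{The moduli spaces $\As_\mb$}

Let $\Ds$ be an integral PEL datum that is unramified at $p$ and has connected group, as in \cite{We}, Section~1. Let $(B,*)$ be its algebra with involution and $O_B$ its order. We may assume that its $B$-module is faithful. Fix a sufficiently small level away from $p$, and let $\As_0$ be the fiber over $k$ of Kottwitz's moduli space of tuples $(A,\iota,\lambda,\eta)$ (\cite{Ko}, \S5).

Let $\As_\infty$ be the moduli space over $k$ obtained by dropping the condition that the degree of the polarization $\lambda$ be prime to $p$. The determinant condition is kept. It is a disjoint union of quasi-projective schemes.

Let $Z$, $Z^+$ and $\Sigma$ be as in the introduction, and let $\Pf$ be a prime of $Z$ above $\pf\in\Sigma$. The completion of $O_B$ at $\Pf$ is a matrix ring over $\ZZ_p$. By Morita equivalence, $A[\Pf^\infty]$ is therefore a power of a $p$-divisible group $X_\Pf$, and $\lambda$ corresponds to isogenies $\lambda_\Pf\colon X_\Pf\to X_{\Pf^*}^\vee$. Let $c$ and $c'$ be the dimensions of $X_\Pf^\vee$ and $X_{\Pf^*}^\vee$. Both groups have height $c+c'$. There are two cases.
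\begin{enumerate}
\item[(C)] $\Pf=\Pf^*$. Then $c=c'=:g$, and $\lambda_\Pf$ is a quasi-polarization.
\item[(A)] $\Pf\ne\Pf^*$. Then $\lambda_\Pf$ is subject to no condition, and it determines $\lambda_{\Pf^*}$.
\end{enumerate}
We write $X^\Sigma$ for the factor of $A[p^\infty]$ that belongs to the primes outside $\Sigma$, together with its additional structure.

For $\mb=(m_\pf)\in\ZZ_{\ge0}^\Sigma$, let $\As_\mb\subseteq\As_\infty$ be the open and closed subscheme where $\lambda$ is principal on $X^\Sigma$ and where $\prod_{\Pf\mid\pf}\deg\lambda_\Pf=p^{2m_\pf}$ for all $\pf\in\Sigma$. For $\mb=0$ this is $\As_0$.

\subsection*{Isogenies and central leaves}

Let $z\in\As_\infty(\Omega)$. Let $M$ be an $O_B$-stable Dieudonn\'e lattice in the isocrystal of $z$ that satisfies the determinant condition and on which the polarization form is integral. The $p$-power quasi-isogeny defined by $M$ yields a new point $z_M\in\As_\infty(\Omega)$. At the primes in $\Sigma$ the determinant condition holds automatically, since it only prescribes dimensions.

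For an isocrystal with slopes $\nu=(\nu_1,\dots,\nu_h)$ in $[0,1]$ and with $s$ simple summands we put
\[
b(\nu)=\sum_{i<j}|\nu_i-\nu_j|,\qquad e(\nu)=\sum_i\min(\nu_i,1-\nu_i),\qquad \df(\nu)=h-s.
\]
These numbers are invariant under duality. A simple summand of slope $u/(u+v)$, with $u,v$ coprime, contributes $\min(u,v)$ to $e(\nu)$ and $u+v-1$ to $\df(\nu)$. Hence
\begin{equation}\label{edef}
e(\nu)\le\df(\nu).
\end{equation}
We use the following known results.
\begin{enumerate}
\item[(R1)] Every $p$-divisible group with $\Ds$-structure over $k$ is attached to a point of $\As_0(k)$ (\cite{VW}, \S11).
\item[(R2)] The isocrystal of a quasi-polarized $p$-divisible group over $\Omega$, with its pairing, is determined by its slopes. It is the isocrystal of a principally quasi-polarized group defined over $k$ (\cite{O3}, \S3). Together with (R1), this shows that every quasi-polarized $p$-divisible group over $k$ comes from a polarized abelian variety.
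\item[(R3)] In a family of $p$-divisible groups over an excellent $k$-scheme, with or without quasi-polarization, the locus where the geometric fiber is isomorphic to a given group is closed in its Newton stratum (\cite{O3}, 2.2 and 3.3). We call this locus the \emph{central leaf}.
\item[(R4)] Let $\XX$ be a $p$-divisible group over $k$ with slopes $\nu$. Its central leaf in the spectrum of its universal deformation ring has dimension $b(\nu)$. If $\XX$ has dimension $g$ and is principally quasi-polarized, its central leaf in the polarized deformation space has dimension $\frac12(b(\nu)+g-e(\nu))$ (\cite{O4}, \S\S4--5). In general, the central leaves of $\As_0$ with Newton point $\nu$ have dimension $\langle2\rho,\nu\rangle$, where $2\rho$ is the sum of the positive roots \cite{Ham}.
\end{enumerate}

\begin{lemma}\label{Principal}
Let $z\in\As_\mb(\Omega)$. There is a point $z_0\in\As_0(\Omega)$ such that $z=(z_0)_M$ for a lattice $M$ that differs from the Dieudonn\'e module of $z_0$ only at $\Sigma$. One can choose $z_0$ such that its groups $X_\Pf$, with the isomorphisms $\lambda_\Pf$, are defined over $k$.
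\end{lemma}

\begin{proof}
In case (C) use (R2). In case (A), the Dieudonn\'e--Manin classification provides a lattice in the isocrystal of $X_\Pf$ that comes from a $p$-divisible group over $k$. Take its dual lattice at $\Pf^*$.
\end{proof}

\section{Definition of the Bruhat strata}\label{DEF}

\subsection*{The two filtrations}

Let $X$ be a $p$-divisible group over a $k$-scheme $S$, and let $H(X)$ be the value of its Dieudonn\'e crystal on $S$. It contains two local direct summands of complementary ranks. The first is the Hodge filtration $C(X)=\omega_{X^\vee}$. The second is the conjugate filtration $D(X)$. It is the image of the map $H(X^{(p)})\to H(X)$ induced by Verschiebung, and also the kernel of the map $H(X)\to H(X^{(p)})$ induced by Frobenius. Under the duality between $H(X)$ and $H(X^\vee)$ (\cite{BBM}, Chapter~5) one has
\begin{equation}\label{Perp}
C(X^\vee)=C(X)^\perp,\qquad D(X^\vee)=D(X)^\perp.
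\end{equation}
Over $\Omega$, with Dieudonn\'e module $M$, we have $C=VM/pM$ and $D=FM/pM$. Thus
\[
\dim(C\cap D)=\dim M/(FM+VM)=a(X).
\]
If $C$ has rank $c$, we define the closed subscheme $\{a(X)\ge r\}$ of $S$ by the vanishing of the minors of size $c-r+1$ of the map $C\to H/D$.

\subsection*{Group theoretical notation}

Let $G$ be the reductive group over $k$ attached to $\Ds$ and let $W$ be its Weyl group. Let $J$ and $K$ be the types of the stabilizers of the two filtrations on $\As_0$, and let $\Par_J$ and $\Par_K$ be the varieties of parabolic subgroups of these types. The $G$-orbits $O_x$ in $\Par_J\times\Par_K$ are indexed by the set $\JWK$ of shortest double coset representatives, and their closure order is the Bruhat order. Let $x^{J,K}$ be the longest element of $W_JxW_K$ that is shortest in its own coset modulo $W_J$. By \cite{We}, Section~4,
\[
\ell(x^{J,K})=\dim\Par_J-\operatorname{codim}O_x.
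\]

The adjoint group of $G$ is a product over the primes $\pf\mid p$ of $Z^+$, and the orbits decompose accordingly. For $\pf\in\Sigma$ the factor of $\Par_J\times\Par_K$ parametrizes pairs of Lagrangian subspaces in case (C), and pairs of subspaces of complementary dimensions in case (A). An orbit is determined by the dimension $r_\pf\in\{0,\dots,\min(c,c')\}$ of the intersection. So we may write $x=(x^\Sigma,(r_\pf)_{\pf\in\Sigma})$, where $x^\Sigma$ collects the components outside $\Sigma$. The Bruhat order is the product order, with the order on the integers $r_\pf$ reversed. Moreover
\begin{equation}\label{Length}
\ell(x^{J,K})=\ell^\Sigma(x^\Sigma)+\sum_{\pf\in\Sigma}\ell_\pf(r_\pf),\qquad
\ell_\pf(r)=\begin{cases}\binom{g+1}2-\binom{r+1}2&\text{in case (C)},\\ cc'-r^2&\text{in case (A)}.\end{cases}
\end{equation}
Here $\ell^\Sigma$ is the contribution of the other primes. It is strictly increasing for the Bruhat order.

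\subsection*{The strata}

As $\lambda$ is principal on $X^\Sigma$, the construction of \cite{We}, Section~2, applies to $X^\Sigma$. It gives a morphism $\pos$ from $\As_\mb$ to the Bruhat stack of the factor of the adjoint group outside $\Sigma$, that is, to the quotient stack whose points are the orbits $O_{x^\Sigma}$. On $\As_0$ this morphism is smooth and surjective by \cite{We}, Theorem~4.1.

\begin{definition}
The \emph{closed Bruhat stratum} $\Str{\le x}$ is the scheme-theoretic intersection of $\pos^{-1}(\overline{O_{x^\Sigma}})$ with the subschemes $\{a(X_\Pf)\ge r_\pf\}$ for all $\Pf\mid\pf\in\Sigma$. The \emph{Bruhat stratum} $\Str{x}$ is the open subscheme obtained by removing all $\Str{\le y}$ with $y<x$.
\end{definition}

Thus a point lies in $\Str{x}$ if and only if $\pos=x^\Sigma$ and $\min_{\Pf\mid\pf}a(X_\Pf)=r_\pf$ for all $\pf\in\Sigma$. The minimum is needed because in case (A) the two $a$-numbers may differ if $m_\pf>0$. Let $\Str{x}^\circ\subseteq\Str{x}$ be the open subscheme where $a(X_\Pf)=r_\pf$ for all $\Pf\mid\pf\in\Sigma$. It is the whole stratum if $Z=Z^+$ or if $\mb=0$.

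\section{Dimension and closure of the Bruhat strata}\label{PROP}

Fix $\mb$ and $x$. Let $\Gs$ be the projective scheme over $\pos^{-1}(\overline{O_{x^\Sigma}})\subseteq\As_\mb$ that parametrizes, for each $\Pf\mid\pf\in\Sigma$, a local direct summand $U_\Pf\subseteq C(X_\Pf)$ of rank $r_\pf$ contained in $D(X_\Pf)$. The projection defines a surjective morphism $\pi\colon\Gs\to\Str{\le x}$.

\begin{theorem}\label{Resolution}
The scheme $\Gs$ is non-empty of pure dimension $\ell(x^{J,K})$, and $\pi^{-1}(\Str{x}^\circ)$ is dense in $\Gs$. This open subscheme is a local complete intersection.
\end{theorem}

We first deduce Theorem~\ref{Thm1}.

\begin{corollary}\label{MainCor}
The scheme $\Str{x}^\circ$ is a non-empty local complete intersection of pure dimension $\ell(x^{J,K})$. It is dense in $\Str{\le x}=\bigcup_{y\le x}\Str{y}$.
\end{corollary}

\begin{proof}
Over $\Str{x}^\circ$ the map $C\to H/D$ attached to $X_\Pf$ has a locally free cokernel of rank $r_\pf$. So its kernel is a local direct summand of rank $r_\pf$ that commutes with base change. Hence $\pi$ is an isomorphism over $\Str{x}^\circ$. Since $\pi$ is surjective, all claims follow from Theorem~\ref{Resolution}.
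\end{proof}

\subsection*{The lower bound}

\begin{lemma}\label{Obstruction}
Let $(R,\mf)$ be a complete noetherian local $k$-algebra with residue field $k$. Let $X$, $X'$ be $p$-divisible groups over $R$ whose Hodge filtrations $C$, $C'$ have ranks $c$, $c'$. Assume that there are direct summands $U\subseteq C$ and $U'\subseteq C'$ of rank $r$ with $U\subseteq D(X)$ and $U'\subseteq D(X')$. Let $\lambda\colon X_k\to X_k'^\vee$ be an isogeny, and let $I\subseteq R$ be the ideal of the closed formal subscheme over which $\lambda$ lifts.
\begin{enumerate}
\item[\upshape(1)] The ideal $I$ can be generated by $cc'-r^2$ elements.
\item[\upshape(2)] If $(X',U')=(X,U)$, $c=g$, and $\lambda$ is a quasi-polarization, then $I$ can be generated by $\binom g2-\binom r2$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
We have to bound $\dim_kI/\mf I$. By the Artin--Rees lemma, this space does not change if we replace $R$ by $R/(\mf I+\mf^n)$ for large $n$. So we may assume that $R$ is artinian and $\mf I=0$. Then $I^2=0$, and we give $I$ the trivial divided powers, which are nilpotent.

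The isogeny $\lambda$ over $R/I$ induces a morphism of crystals. Its value on $R$ is a map $H(X)\to H(X'^\vee)$, that is, a pairing
\[
\langle\ ,\ \rangle\colon H(X)\times H(X')\to R.
\]
By Grothendieck--Messing theory (\cite{Me}, V.1.6) and \eqref{Perp}, $\lambda$ lifts to $R/I'$, for an ideal $I'\subseteq I$, if and only if $\langle C,C'\rangle\subseteq I'$. Hence $I$ is generated by $\langle C,C'\rangle$.

Over $R/I$ the isogeny $\lambda$ commutes with Verschiebung. Evaluating the resulting identity of morphisms of crystals on $R$, we see that $H(X)\to H(X'^\vee)$ maps $D(X)$ into $D(X'^\vee)$. By \eqref{Perp} this means that $\langle D(X),D(X')\rangle=0$ in $R$. In particular $\langle U,U'\rangle=0$. Extend bases of $U$ and $U'$ to bases of $C$ and $C'$. The entries of the Gram matrix generate $I$, and a block of size $r\times r$ vanishes. This proves (1).

For (2) it remains to see that the pairing is alternating. It is antisymmetric, which suffices for $p>2$. For $p=2$ we use (R2) and the Serre--Tate theorem to write $X=A[p^\infty]$, where $A$ is an abelian scheme over $R$ and $\lambda$ is a polarization of $A_{R/I}$. This polarization comes from a line bundle $L$ on $A_{R/I}$ (\cite{O1}, 2.3.2). The duality of crystals is given by the Chern class of the Poincar\'e bundle (\cite{BBM}, 5.1). So up to sign the pairing is the tensor
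\[
(\mathrm{add}^*-\mathrm{pr}_1^*-\mathrm{pr}_2^*)\,c_1(L)\in H^1\otimes H^1,\qquad H^i:=H^i_{\rm crys}(A_{R/I}/R).
\]
As $H^2=\bigwedge^2H^1$ (\cite{BBM}, 2.5.5), this is a sum of tensors $u\otimes v-v\otimes u$. Hence it is alternating.
\end{proof}

Let $z$ be a closed point of $\pos^{-1}(\overline{O_{x^\Sigma}})$. Let $S$ be the quotient of the equal characteristic deformation ring of $X^\Sigma$ at $z$ over which $\pos$ factors through $\overline{O_{x^\Sigma}}$. Choose $z_0\in\As_0(k)$ as in Lemma~\ref{Principal}. By the Serre--Tate theorem, the complete local ring of $\pos^{-1}(\overline{O_{x^\Sigma}})\subseteq\As_0$ at $z_0$ is a power series ring over $S$ in $\sum_\pf\ell_\pf(0)$ variables. Since $\pos$ is smooth on $\As_0$, it follows that
\begin{equation}\label{RingS}
S\text{ has pure dimension }\ell^\Sigma(x^\Sigma),\text{ and }S\text{ is regular if }\pos(z)=x^\Sigma.
\end{equation}

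\begin{proposition}\label{Lower}
The complete local ring of $\Gs$ at a closed point above $z$ has the form $S[[t_1,\dots,t_n]]/(f_1,\dots,f_j)$ with $n-j=\sum_{\pf\in\Sigma}\ell_\pf(r_\pf)$. In particular, every irreducible component of $\Gs$ has dimension at least $\ell(x^{J,K})$.
\end{proposition}

\begin{proof}
By the Serre--Tate theorem and Morita equivalence, this ring is the completed tensor product of $S$ and of rings $R_\pf$, where $R_\pf$ classifies the deformations of $(X_\Pf,U_\Pf,\lambda_\Pf)_{\Pf\mid\pf}$. Put $r=r_\pf$.

The deformation ring of $X_\Pf$ is a power series ring in $cc'$ variables. Deforming $U_\Pf$ inside $C$ adds $r(c-r)$ variables, and the vanishing of $U_\Pf\to H/D$ imposes $rc$ equations. So the deformation ring of $(X_\Pf,U_\Pf)$ has a presentation in which the number of variables exceeds the number of equations by $cc'-r^2$. The same holds for $\Pf^*$. By Lemma~\ref{Obstruction}, $R_\pf$ has a presentation in which this difference is
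\[
2(cc'-r^2)-(cc'-r^2)\quad\text{in case (A)},\qquad g^2-r^2-\tbinom g2+\tbinom r2\quad\text{in case (C)}.
\]
Both numbers equal $\ell_\pf(r)$. The last assertion follows from \eqref{RingS}, \eqref{Length} and Krull's height theorem.
\end{proof}

\subsection*{The upper bound}

Let $N$ be an isocrystal over $k$ and let $M$ be a lattice in $N_\Omega$. We say that $M$ is \emph{defined over} an algebraically closed subfield $\Omega'\subseteq\Omega$ if it is the base change of a lattice in $N_{\Omega'}$. Let $\td(M)$ be the least transcendence degree over $k$ of such a field. The next result is proved in Section~\ref{LATTICE}.

\begin{proposition}\label{LatticeBound}
Let $N$ have slopes $\nu$, and let $M\subset N_\Omega$ be the Dieudonn\'e lattice of a $p$-divisible group of dimension $c'$, height $c+c'$ and $a$-number $a$. Then $a\le e(\nu)$ and
\[
\td(M)\le\tfrac12\bigl(cc'-b(\nu)-\df(\nu)\bigr)-\tbinom a2.
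\]
\end{proposition}

\begin{proposition}\label{Upper}
Let $z\in\As_\mb(\Omega)$. For $\Pf\mid\pf\in\Sigma$ let $\nu$ be the slopes of $X_\Pf$, let $a=a(X_\Pf)$ and $a'=a(X_{\Pf^*})$, and put
\[
\delta_\pf=\begin{cases}\binom{g+1}2-\frac12\bigl(e(\nu)+\df(\nu)\bigr)-\binom a2&\text{in case \upshape(C)},\\[2pt] cc'-\df(\nu)-\binom a2-\binom{a'}2&\text{in case \upshape(A)}.\end{cases}
\]
Then $\dim z\le\ell^\Sigma(\pos(z))+\sum_{\pf\in\Sigma}\delta_\pf$. Moreover $\delta_\pf\le\binom{g+1}2-\binom{a+1}2$ in case {\upshape(C)}, and $\delta_\pf\le cc'-\frac12(a^2+a'^2)$ in case {\upshape(A)}.
\end{proposition}

\begin{proof}
Write $z=(z_0)_M$ as in Lemma~\ref{Principal}, so that the groups $X_\Pf$ of $z_0$ come from groups $\XX_\Pf$ over $k$. Consider the locus in $\As_0$ where $\pos=\pos(z)$ and where all $X_\Pf$, with their polarizations, are geometrically isomorphic to the $\XX_\Pf$. It contains $z_0$ and is locally closed by (R3). By the Serre--Tate theorem, its completion at a closed point lies set-theoretically in the product of the local central leaves at $\Sigma$ and of the spectrum of a ring $S$ as in \eqref{RingS}, formed for $\pos(z)$. So (R4) gives
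\begin{equation}\label{LeafBound}
\dim z_0\le\ell^\Sigma(\pos(z))+\sum_{\pf\text{ of type (C)}}\tfrac12\bigl(b(\nu)+g-e(\nu)\bigr)+\sum_{\pf\text{ of type (A)}}b(\nu).
\end{equation}

Let $\Omega_0\subseteq\Omega$ be the algebraic closure of the residue field of $z_0$. The isomorphisms with the $\XX_\Pf$ are defined over $\Omega_0$. Through them $M$ yields lattices $M_\Pf$ in the isocrystals of the $\XX_{\Pf,\Omega}$. The point $z=(z_0)_M$ is defined over every algebraically closed subfield that contains $\Omega_0$ and over which all $M_\Pf$ are defined. Therefore
\[
\dim z\le\dim z_0+\sum_\Pf\td(M_\Pf).
\]
Inserting \eqref{LeafBound} and Proposition~\ref{LatticeBound} proves the first assertion; the terms $b(\nu)$ cancel. The second follows from $a,a'\le e(\nu)\le\df(\nu)$, see \eqref{edef}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Resolution}]
We first show that $\Gs$ is non-empty. Let $E$ be a supersingular elliptic curve over $k$. By (R1) and the surjectivity of $\pos$ on $\As_0$, there is a point of $\As_0(k)$ with $\pos=x^\Sigma$ at which each $X_\Pf$ is the product of $E[p^\infty]^{\min(c,c')}$ and an \'etale or multiplicative group. Such a group has an endomorphism of degree $p$. For each $\pf\in\Sigma$ choose one $\Pf\mid\pf$, and replace the Dieudonn\'e module of $X_\Pf$ by its image under the $m_\pf$-th power of this endomorphism. This gives a point of $\As_\mb$ with $a(X_\Pf)=\min(c,c')$ for all $\Pf$. It lies in $\Str{\le x}$.

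Now let $\xi$ be a generic point of $\Gs$ and let $z=\pi(\xi)$. The fiber of $\pi$ over $z$ is a product of Grassmannians of dimensions $r_\pf(a(X_\Pf)-r_\pf)$. We have the identities
\begin{align*}
\tbinom{g+1}2-\tbinom{a+1}2+r(a-r)&=\tbinom{g+1}2-\tbinom{r+1}2-\tbinom{a-r+1}2,\\
cc'-\tfrac12(a^2+a'^2)+r(a-r)+r(a'-r)&=cc'-r^2-\tfrac12(a-r)^2-\tfrac12(a'-r)^2.
\end{align*}
Hence Propositions~\ref{Lower} and~\ref{Upper} give
\[
\ell(x^{J,K})\le\dim\xi\le\ell^\Sigma(\pos(z))+\sum_{\pf}\ell_\pf(r_\pf)-\frac12\sum_{\pf}\sum_{\Pf\mid\pf}\bigl(a(X_\Pf)-r_\pf\bigr)^2.
\]
Recall that $\pos(z)\le x^\Sigma$ and that $\ell^\Sigma$ is strictly increasing. Comparing with \eqref{Length}, we conclude that $\dim\xi=\ell(x^{J,K})$, that $\pos(z)=x^\Sigma$, and that $a(X_\Pf)=r_\pf$ for all $\Pf$. Thus $z\in\Str{x}^\circ$.

Finally, at a closed point above $\Str{x}^\circ$ the ring $S$ is regular. By the dimension just computed, the elements $f_1,\dots,f_j$ of Proposition~\ref{Lower} then form a regular sequence.
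\end{proof}

\section{The Siegel case}\label{SIEGEL}

The stack $\Ac_{g,d}$ has a finite \'etale cover by a disjoint union of schemes $\As_\mb$ for the Siegel datum, with $\mb=v_p(d)$. So the first assertion of Theorem~\ref{Thm2} is a special case of Corollary~\ref{MainCor}.

\begin{proof}[Proof of Theorem~\ref{Thm2}\,(1)]
Let $Y(a,f)$ be the closed locus of $a$-number $\ge a$ and $p$-rank $\le f$. It contains $T_g$, hence it is non-empty. We have $Y(a,g-a)=\overline{T_a}$. On an irreducible variety, the locus where the $p$-rank of an abelian scheme is smaller than its generic value is empty or of pure codimension one (\cite{O2}, Lemma~1.6). By descending induction on $f$, every component of $Y(a,f)$ therefore has dimension at least
\[
\tbinom{g+1}2-\tbinom{a+1}2-(g-a-f)=\tbinom g2+f-\tbinom a2.
\]
Let $z\in Y(a,f)$ have $a$-number $a_1$, $p$-rank $f_1$ and slopes $\nu$. A simple summand whose slope is not $0$ or $1$ contributes at least its height to $e(\nu)+\df(\nu)$. So $e(\nu)+\df(\nu)\ge2(g-f_1)$, and Proposition~\ref{Upper} gives $\dim z\le\binom g2+f_1-\binom{a_1}2$. Since $a\ge1$, this is smaller than the lower bound unless $(a_1,f_1)=(a,f)$.
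\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}\,(2)]
The open substack $T_a'\subseteq T_a$ of $p$-rank $g-a$ is dense. This follows from (1) if $a\ge1$, and it is clear if $a=0$. At a geometric point of $T_a'$, the $p$-divisible group is the orthogonal product of an ordinary group $X_o$ of dimension $g-a$ and a superspecial group $X_s$ of dimension $a$.

The quasi-polarization of $X_o$ is an isogeny from its \'etale part to the dual of its multiplicative part. It is classified by its elementary divisors $p^{\alpha_i}$ and has degree $p^{2|\alpha|}$.

By \cite{LO}, 6.1 (see also \cite{O3}, 3.5), $X_s$ is an orthogonal product of standard quasi-polarized groups ${\rm I}_r$ of dimension $1$ and ${\rm II}_r$ of dimension $2$, with $r\ge0$. Their quasi-polarizations have kernels $E[F^{2r}]$ and $E[F^{2r+1}]^2$, where $E[F^n]$ is the kernel of the $n$-fold Frobenius of a supersingular elliptic curve. So the kernel on $X_s$ is $\prod_jE[F^{\beta_j}]$ for a unique partition $\beta$ as in the theorem, and $\beta$ classifies $X_s$ with its quasi-polarization.

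By (R2), all pairs $(\alpha,\beta)$ with $2|\alpha|+|\beta|=2m$ occur. Thus $T_a'$ is a finite disjoint union of non-empty central leaves indexed by these pairs. Each is closed in $T_a'$ by (R3), hence also open. Chai and Oort \cite{CO} proved that a non-supersingular central leaf is irreducible, for any degree of the polarization. This applies because $a<g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}\,(3)]
A local complete intersection is reduced if and only if it is generically reduced. So we compute the tangent space of $T_a$ at a closed point of the leaf $(\alpha,\beta)$. Write $H=H_o\oplus H_s$ and $C=C_o\oplus C_s$. Then $C\cap D=C_s$ and $H/(C+D)=H_s/C_s$.

First order deformations of the $p$-divisible group correspond to maps $u\colon C\to H/C$, and $D$ is constant to first order. The condition on the $a$-number says that the block $C_s\to H_s/C_s$ of $u$ vanishes. This leaves a space of dimension $g^2-a^2$. The polarization lifts if and only if the alternating form
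\[
q_u(v,w)=\langle uv,w\rangle+\langle v,uw\rangle
\]
on $C$ is zero. The form $q_u$ lies in the space of alternating forms that vanish on $C_s\times C_s$, which has dimension $\binom g2-\binom a2$. Hence $T_a$ is smooth at the point if and only if $u\mapsto q_u$ is onto this space.

Let $R_o\subseteq C_o$ and $R_s\subseteq C_s$ be the intersections with the radical of the pairing on $H$. Looking at the three remaining blocks of $u$, we find that the image consists of those forms that also vanish on $R_o\times R_o$ and on $R_o\times R_s$. Now $\dim R_o$ is the number of parts of $\alpha$. Also $R_s=0$ if and only if the pairing on $H_s$ is perfect, that is, if $\beta$ is empty. So the component $(\alpha,\beta)$ is generically reduced if and only if $\alpha$ is empty, or $\alpha$ has one part and $\beta$ is empty.

For $m\le1$ this covers all components. For $m\ge2$ it excludes the component $((1),(2m-2))$ if $a\ge1$, and the component $((m-1,1),\emptyset)$ if $a=0$.
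\end{proof}

\begin{example}
In $\Ac_{3,p}$ the locus $T_2$ is reduced and has three irreducible components, all of dimension $3$. They correspond to $((1),\emptyset)$, $(\emptyset,(2))$ and $(\emptyset,(1,1))$. The generic kernels of the polarization are $\ZZ/p\times\mu_p$, $E[p]$ and $\alpha_p\times\alpha_p$.
\end{example}

\section{Primes that are not totally split}\label{NONSPLIT}

Let $Z$ be a totally real or CM field unramified at $p$. The standard datum of signature $(g,g)$ has $B=Z$, and its module is $Z^{2g}$ with the trace of the split alternating, respectively skew-hermitian, form. For each homomorphism $\tau\colon O_Z\to k$, the $\tau$-components $C_\tau$ and $D_\tau$ of the two filtrations have rank $g$. Put $a_\tau=\dim(C_\tau\cap D_\tau)$.

The closed Bruhat strata of $\As_0$ are the loci $\{a_\tau\ge r_\tau\text{ for all }\tau\}$, where $r_\tau=r_{\tau\circ*}$. We define the closed Bruhat strata of $\As_\infty$ by the same inequalities. This agrees with Section~\ref{DEF} on each $\As_\mb$. If $p$ splits completely, $\As_\infty$ is the union of the $\As_\mb$. So (ii) implies (i) in Theorem~\ref{Thm3}.

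For the converse, let $\Pf\mid p$ be a prime of $Z$ of residue degree $n\ge2$. Let $\pf$ be the prime of $Z^+$ below it, of residue degree $f$. For $g\ge2$ consider the closed Bruhat stratum
\[
T=\{a_\tau\ge2\text{ for all }\tau\text{ above }\pf\}\subseteq\As_\infty.
\]
The codimension of $T\cap\As_0$ in $\As_0$ is $3f$ if $Z$ is totally real and $4f$ if $Z$ is CM. It remains to prove the following.

\begin{proposition}\label{Excess}
Let $g=4$ if $n$ is even and $g=n$ if $n$ is odd. Then $\dim T>\dim(T\cap\As_0)$.
\end{proposition}

\begin{proof}
A Dieudonn\'e module over $\Omega$ with an action of $O_{Z,\Pf}$ is graded by $\ZZ/n$. Use powers of $F$ to move all graded pieces into degree $0$, and put $\Phi=F^n$. The module is then the same as a chain of lattices $(M_i)_{i\in\ZZ}$ with
\[
pM_i\subseteq M_{i+1}\subseteq M_i,\qquad M_{i+n}=\Phi M_i.
\]
The signature is given by the lengths of the $M_i/M_{i+1}$. If these are all equal, the numbers $a_\tau$ are the lengths $a_i$ of $M_i/(M_{i+1}+pM_{i-1})$. We write $\sigma$ for the Frobenius, and $\tilde P\subseteq W(\Omega)^h$ for the inverse image of a subspace $P\subseteq\Omega^h$.

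\emph{A family for even $n$.} Take $h=8$ and $\Phi=p^{n/2}\sigma^n$. Consider subspaces $P_i\subset\Omega^8$, of dimension $6$ for even $i$ and of dimension $2$ for odd $i$, such that $P_{i+n}=\sigma^nP_i$ and such that $P_i\subset P_{i\pm1}$ for odd $i$. They are parametrized by a subvariety of a product of $n$ Grassmannians of dimension $12$, locally defined by $4n$ equations. It is non-empty, as one sees from a flag defined over $\mathbb{F}_p$. So it has a component of dimension at least $8n$.

Put $M_i=p^{\lfloor i/2\rfloor}\tilde P_i$. This is a chain as above, and all $M_i/M_{i+1}$ have length $4$. For odd $i$ the module $M_i/(M_{i+1}+pM_{i-1})$ surjects onto $P_i$. For even $i$ it is $P_i/(P_{i+1}+P_{i-1})$. Hence $a_i\ge2$ for all $i$. All slopes are $1/2$.

\emph{A family for odd $n$.} Take $h=n$ and $\Phi=p\sigma^n$. Consider complete flags $\Omega^n=P_0\supset P_1\supset\dots\supset P_n=0$ with $P_{n-1}\subset\sigma^nP_1$. This is one equation, and it holds for flags defined over $\mathbb{F}_p$. So there is a component of dimension at least $\binom n2-1$.

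Put $M_i=\tilde P_i$ for $0\le i\le n$ and extend by $\Phi$. All steps have length $1$, and $pM_{i-1}\subseteq M_{i+1}$ for all $i$. Hence $a_i=1$. Now take the direct sum of one such Dieudonn\'e module and the dual of a second one, chosen independently. We obtain a family of dimension at least $n(n-1)-2$, with signature $(n,n)$, with all $a_i=2$, and with slopes $1/n$ and $1-1/n$.

\emph{Passage to abelian varieties.} If $\Pf\ne\Pf^*$, we use independent copies of the family at $\Pf$ and at $\Pf^*$. Let $Y$ be the resulting irreducible parameter variety over $k$.

There is a $p$-divisible group $\XX$ with $\Ds$-structure over $k$ that has the above slopes at $\pf$ and is ordinary at the other primes. Indeed, ordinary and supersingular factors are obtained by tensoring the $g$-th power of the $p$-divisible group of an elliptic curve with a completion of $O_Z$. The factor for odd $n$ is the product of a group and its dual. An isocrystal with an action of $Z_\Pf$ is determined by its slopes. So $Y$ parametrizes $O_Z$-stable Dieudonn\'e lattices in the isocrystal of $\XX$, which we take to be that of $\XX$ away from $\pf$. After multiplying by a fixed power of $p$, they are contained in the Dieudonn\'e module of $\XX$.

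By (R1) the central leaf of $\XX$ in $\As_0$ is non-empty. Let $z_0$ be one of its generic points and $\Omega_0$ an algebraic closure of the residue field of $z_0$. Identify the $p$-divisible group of $z_0$ with $\XX_{\Omega_0}$. Let $\Omega$ be an algebraic closure of the function field of $Y_{\Omega_0}$, and let $M$ be the lattice given by the generic point. Then $z=(z_0)_M$ lies in $T(\Omega)$.

Let $\Omega'\subseteq\Omega$ be the algebraic closure of the residue field of $z$. The isogeny from the $p$-divisible group of $z$ to $\XX_\Omega$ is defined over $\Omega'$. Hence so are the lattice $M$ and the point $z_0$, which is the quotient of $z$ by the kernel. Since $M$ determines the point of $Y$, it follows that $\Omega'=\Omega$. Therefore
\[
\dim T\ge\dim z=\dim z_0+\dim Y.
\]

On the factor of the adjoint group at $\pf$, the Newton point of $\XX$ is $\varepsilon$ times the Hodge cocharacter, where $\varepsilon=0$ for even $n$ and $\varepsilon=1-2/n$ for odd $n$. By (R4), the leaf has codimension $(1-\varepsilon)f\binom{g+1}2$ in $\As_0$ if $Z$ is totally real, and $(1-\varepsilon)fg^2$ if $Z$ is CM. For odd $n$ we have $f=n$. We obtain:
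\[
\begin{array}{l|c|c|l}
&\text{codim.\ of leaf}&\dim Y\ge&\dim\As_0-\dim T\le\\\hline
Z\text{ real},\ n\text{ even}&10f&8f&2f<3f\\
Z\text{ CM},\ n\text{ even}&16f&16f&0<4f\\
Z\text{ real},\ n\text{ odd}&f(f+1)&f(f-1)-2&2f+2<3f\\
Z\text{ CM},\ n\text{ odd}&2f^2&2f(f-1)-4&2f+4<4f
\end{array}
\]
The last two rows use $f\ge3$. This proves the proposition, and with it Theorem~\ref{Thm3}.
\end{proof}

We do not decide here whether the closure relations survive at such primes.

\section{Lattices with given $a$-number}\label{LATTICE}

It remains to prove Proposition~\ref{LatticeBound}. The number $\frac12(cc'-b(\nu)-\df(\nu))$ is the dimension of the space of all Dieudonn\'e lattices, as computed by Viehmann \cite{Vi}. What we need is the additional term $\binom a2$. For principally polarized supersingular lattices, the dimensions of the $a$-number loci were determined by Harashita \cite{Har}. We use neither result. The proof imitates Noether's computation of the $\delta$-invariant of a plane curve by successive blow-ups, with $F$ and $V$ in the role of the coordinates. For the induction we allow more general pairs of operators.

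Let $(N,F)$ be an isocrystal over $k$. Call a pair $(\phi,\psi)$ \emph{admissible} if
\[
\phi\in p^\ZZ F^u,\qquad\psi\in p^\ZZ F^{-v},\qquad\phi^v\psi^u=p
\]
for some integers $u,v\ge1$. The pair $(F,V)$ is admissible. If $(\phi,\psi)$ is admissible and $\theta=\phi^{-1}\psi$, then $(\phi,\theta)$ and $(\theta^{-1},\psi)$ are admissible too.

Each slope of $N$, counted with multiplicity, gives a slope $s_i$ of $\phi$ and a slope $t_i$ of $\psi$. These are not both zero. They are non-negative if some lattice is stable under $\phi$ and $\psi$, which we assume. Put
\begin{gather*}
e=\sum_i\min(s_i,t_i),\\
2\Delta=\sum_{i,j}\min(s_it_j,s_jt_i)-\sum_i\bigl(s_i+t_i-\gcd(s_i,t_i)\bigr),
\end{gather*}
where $\gcd(s,t)$ is the positive generator of $\ZZ s+\ZZ t\subset\QQ$. For the pair $(F,V)$ we have $s_it_j-s_jt_i=\nu_i-\nu_j$, and $\sum_i\gcd(s_i,t_i)$ is the number of simple summands. So in this case $e=e(\nu)$ and $2\Delta=cc'-b(\nu)-\df(\nu)$. Proposition~\ref{LatticeBound} is therefore a special case of the following lemma.

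\begin{lemma}
Let $(\phi,\psi)$ be admissible, let $M\subset N_\Omega$ be a lattice stable under $\phi$ and $\psi$, and let $a(M)$ be the length of $M/(\phi M+\psi M)$. Then $a(M)\le e$ and $\td(M)+\binom{a(M)}2\le\Delta$.
\end{lemma}

\begin{proof}
We use induction on the integer $\sum_i(s_i+t_i)=\len(M/\phi\psi M)$. Define $M_0=M$ and $M_{n+1}=\phi M_n+\psi M_n$. These lattices are stable under $\phi$ and $\psi$. Put $a_n=a(M_n)$.

\emph{Step 1: The numbers $a_n$ and $\td(M_n)+\binom{a_n}2$ are non-decreasing in $n$.} For a stable lattice $L$ put $L^\sharp=\phi^{-1}L\cap\psi^{-1}L$. The relation $\phi^v\psi^u=p$ shows that $p$ kills $L^\sharp/L$. Applying $\phi\psi$, we find
\begin{align*}
\len(L^\sharp/L)&=\len\bigl((\phi L\cap\psi L)/\phi\psi L\bigr)\\
&=\len(L/\phi L)+\len(L/\psi L)-\len\bigl(L/(\phi L\cap\psi L)\bigr)=a(L).
\end{align*}
We have $M_{n+1}\subseteq M_n\subseteq M_{n+1}^\sharp$. So $M_n$ corresponds to a subspace of dimension $a_n$ in a vector space of dimension $a_{n+1}$. This vector space is defined over every field over which $M_{n+1}$ is defined. Hence $a_n\le a_{n+1}$ and
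\[
\td(M_n)\le\td(M_{n+1})+a_n(a_{n+1}-a_n)\le\td(M_{n+1})+\tbinom{a_{n+1}}2-\tbinom{a_n}2.
\]

\emph{Step 2: The lattice $M_n$ splits for large $n$.} Write $N=N_+\oplus N_0\oplus N_-$ according to the sign of the slopes $t_i-s_i$ of $\theta=\phi^{-1}\psi$. We claim that for large $n$ there is a corresponding decomposition
\begin{equation}\label{Split}
M_n=L_+\oplus L_0\oplus L_-,\qquad\theta L_+\subseteq L_+,\quad\theta L_0=L_0,\quad\theta^{-1}L_-\subseteq L_-.
\end{equation}
It suffices to prove this for $S_n=\phi^{-n}M_n=\sum_{j=0}^n\theta^jM$. Let $P_+$, $P_0$, $P_-$ be the projections of $M$ to the three summands. Choose $q\ge1$ such that $\theta^jP_+\subseteq M$ and $\theta^{-j}P_-\subseteq M$ for all $j\ge q$. Then
\begin{equation}\label{Ends}
\theta^jP_+\subseteq S_n\ \text{ for }j\ge q,\qquad\theta^jP_-\subseteq\theta^nM\subseteq S_n\ \text{ for }j\le n-q.
\end{equation}
It follows that $\theta^jP_0\subseteq S_n$ for $q\le j\le n-q$.

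As $\theta$ has slope zero on $N_0$, the lattice $Q=\sum_{j=0}^l\theta^jP_0$ is independent of $l$ for large $l$, and then $\theta Q=Q$. Fix such an $l$ and let $n\ge2q+l$. Then $Q=\theta^qQ\subseteq S_n$, so $S_n$ contains $\theta^jP_0$ for every $j$. By \eqref{Ends}, for each $0\le j\le n$ at least two of the three projections of $\theta^jM$ lie in $S_n$. Hence all three do, and
\[
S_n=\sum_{j=0}^n\theta^jP_+\ \oplus\ Q\ \oplus\ \sum_{j=0}^n\theta^jP_-.
\]
The stability assertions follow from \eqref{Ends} for $j=n+1$ and $j=-1$. This proves \eqref{Split}.

\emph{Step 3: Reduction to $L_+$ and $L_-$.} By \eqref{Split} we have $M_{n+1}=\phi L_+\oplus\phi L_0\oplus\psi L_-$. Thus $a_n=e$, and Step~1 gives $a(M)\le e$.

A lattice that is mapped onto itself by an operator in $p^\ZZ F^w$ with $w\ne0$ is generated by the fixed vectors of this operator. These vectors lie in $N$, so such a lattice is defined over $k$. This applies to $L_0$. By Step~1 we obtain
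\begin{equation}\label{Recursion}
\td(M)+\tbinom{a(M)}2\le\tbinom e2+\td(L_+)+\td(L_-).
\end{equation}

Let $\Delta_+$ and $\Delta_-$ be the numbers attached to $(N_+,\phi,\theta)$ and $(N_-,\theta^{-1},\psi)$. The slopes of these pairs are $(s_i,t_i-s_i)$ and $(s_i-t_i,t_i)$. We claim that $\td(L_\pm)\le\Delta_\pm$. If $e>0$, the sum of all slopes is smaller for each of the two new pairs than for $(\phi,\psi)$, and the induction hypothesis applies. If $e=0$, then $s_i=0$ on $N_+$ and $t_i=0$ on $N_-$. So $\phi L_+=L_+$ and $\psi L_-=L_-$, and we have $\td(L_\pm)=0=\Delta_\pm$.

\emph{Step 4: One has $\Delta=\binom e2+\Delta_++\Delta_-$.} Put $e_i=\min(s_i,t_i)$. If $i$ and $j$ both belong to $N_+$, then
\[
\min(s_it_j,s_jt_i)=e_ie_j+\min\bigl(s_i(t_j-s_j),\,s_j(t_i-s_i)\bigr).
\]
The symmetric formula holds if both belong to $N_-$. In all other cases we may assume that $s_i\le t_i$ and $s_j\ge t_j$, and the minimum is $s_it_j=e_ie_j$. So the first sum in $2\Delta$ exceeds the first sums in $2\Delta_++2\Delta_-$ by $e^2$.

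In the second sum, the term of an index $i$ belonging to $N_\pm$ drops by $e_i$, since the greatest common divisor is unchanged. The term of an index belonging to $N_0$ equals $e_i$. So the second sums differ by $e$. This proves the formula, and the lemma follows from \eqref{Recursion}.
\end{proof}

\end{document}
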